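\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\def\A{{\cal A}}
\def\Av{\mathop{\rm Av}}
\def\ph{\varphi}

\begin{document}

\title{On the maximal orders of two functions counting subgroups of the
multiplicative group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G(n)$ be the number of subgroups of $({\mathbb Z}/n{\mathbb Z})^{\times}$,
and let $I(n)$ be the number of their isomorphism classes. Martin and Troupe
found the maximal orders of $\log G(n)$ and $\log I(n)$ up to constant factors.
We show that
$$
\max_{n\le x}\log G(n)=
\frac{(\log x)^2}{16\,(\log\log x-2\log\log\log\log x+O(1))}
$$
and, using the recent Poisson--Dirichlet law for shifted primes, that
$$
\max_{n\le x}\log I(n)=(\log 2+o(1))\frac{\log x}{\log\log x}.
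$$
We also count abelian number fields by conductor and prove a sharp averaged
version of Graham's gcd conjecture.
\end{abstract}

\section{Introduction}

For a positive integer $n$, let $G(n)$ be the number of subgroups of
$({\mathbb Z}/n{\mathbb Z})^{\times}$, and let $I(n)$ be the number of these
subgroups up to isomorphism. Thus $G(n)$ counts the subfields of the $n$th
cyclotomic field and $I(n)$ counts their Galois groups. For $n=15$ the group is
$C_2\times C_4$, with eight subgroups of the five types $C_1$, $C_2$, $C_4$,
$C_2\times C_2$ and $C_2\times C_4$, so that $G(15)=8$ and $I(15)=5$.

Martin and Troupe \cite{MT} proved that $\log G(n)$ and $\log I(n)$ obey
Erd\H os--Kac laws with means of order $(\log\log n)^2$. For the large values
they obtained, with $\log_j$ denoting the $j$ times iterated logarithm,
\begin{equation}\label{eq:MTG}
\Big(\frac1{16}+o(1)\Big)\frac{(\log x)^2}{\log_2x}\le\max_{n\le x}\log G(n)
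\le\Big(\frac14+o(1)\Big)\frac{(\log x)^2}{\log_2x}
\end{equation}
and
\begin{equation}\label{eq:MTI}
\Big(\frac{\log2}5+o(1)\Big)\frac{\log x}{\log_2x}\le\max_{n\le x}\log I(n)
\le\Big(\pi\sqrt{2/3}+o(1)\Big)\frac{\log x}{\log_2x}.
\end{equation}
Both constants are left undetermined there. The one in (\ref{eq:MTG}) can be
read off from earlier work: a theorem of Goldfeld, Lubotzky and Pyber
\cite[Theorem 9]{GLP} on products of greatest common divisors implies that it
is $1/16$. We know of no secondary term for $G(n)$ in the literature, and of no
improvement of (\ref{eq:MTI}), where the two constants differ by a factor of
more than $18$.

\medskip

We determine the first maximum up to a bounded term in the denominator,
\begin{equation}\label{eq:mainG}
\max_{n\le x}\log G(n)=\frac{(\log x)^2}{16\,(\log_2x-2\log_4x+O(1))}
\end{equation}
(Theorems \ref{upG} and \ref{loG}), and the second one asymptotically,
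\begin{equation}\label{eq:mainI}
\max_{n\le x}\log I(n)=(\log2+o(1))\frac{\log x}{\log_2x}
\end{equation}
(Theorems \ref{upI} and \ref{loI}). Formula (\ref{eq:mainG}) and the upper
bound in (\ref{eq:mainI}) use only published results. The lower bound in
(\ref{eq:mainI}) uses the Poisson--Dirichlet law for the prime factors of
$q-1$, which is at present available in the preprint \cite{OA}. With Fouvry's
theorem \cite{Fo} in its place, our proof gives the constant $\frac23\log2$.

\medskip

Section 2 expresses $G(n)$ through the mean value of $\log(a/\gcd(a,b))$ over
the pairs in a set of shifted primes. The central result there is Lemma
\ref{lem:shifted}, a lower bound for this mean value which is sharp up to an
additive constant. We prove it by counting the elements of the set with a
multiplicative weight built from the set itself. The two upper bounds follow in
Section 3, and the matching constructions are in Section 4. The integers that
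we construct for $G(n)$ are products of primes $gu/v+1$, where $g$ is fixed and
has many small prime factors, $v$ divides $g$, and $uv$ is small. Section 5
reviews related work and collects some consequences.

\section{Preliminaries and auxiliary results}

The letters $p$ and $q$ stand for primes, and $\ell$ stands for a prime power.
The functions $\ph,\mu,\Lambda,\tau,\omega$ have their standard meanings,
$P^+(n)$ is the largest prime factor of $n$, and $(a,b)=\gcd(a,b)$. We put
$\log^+t=\max(\log t,0)$. Implied constants are absolute unless we say
otherwise. Throughout, $x$ is large and
$$
X=\log x .
$$
For a set $\A$ of $k\ge1$ positive integers, $\Av$ denotes the average over
$a\in\A$, and
$$
E(\A)=\frac1{k^2}\sum_{a,b\in\A}\log\frac a{(a,b)}\ \ge0 .
$$

\begin{lemma}\label{lem:G}
Let $n>1$, $k=\omega(n)$ and $\A=\{q-1:\ q\mid n\}$. Then
\begin{align*}
4\log G(n)&=\sum_{a,b\in\A}\log\,(a,b)+O(\log n)\\
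&=k\sum_{a\in\A}\log a-k^2E(\A)+O(\log n).
\end{align*}
\end{lemma}

\begin{proof}
We use the following estimate from \cite[Section 2.1]{MT}. If an abelian
$p$-group of exponent $p^{\alpha}$ has $r_j$ cyclic factors of order at least
$p^j$, then the logarithm of the number of its subgroups is
$\frac14\sum_jr_j^2\log p+O(\alpha\log p)$.

The group $({\mathbb Z}/n{\mathbb Z})^{\times}$ is the direct product, over the
primes $q\mid n$, of a cyclic group of order $q-1$ and at most two cyclic
$q$-groups. Let $r(\ell)$ be the number of these factors of order divisible by
$\ell$, and let $r'(\ell)$ be the number of multiples of $\ell$ in $\A$. Then
$\sum_\ell r(\ell)\Lambda(\ell)=\log\ph(n)$. Applying the estimate to each
Sylow subgroup, we get
$$
4\log G(n)=\sum_\ell r(\ell)^2\Lambda(\ell)+O(\log n).
$$
Since $0\le r(\ell)-r'(\ell)\le2$, we have
$0\le r(\ell)^2-r'(\ell)^2\le4r(\ell)$, so we may replace $r$ with $r'$.
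Finally, $\sum_\ell r'(\ell)^2\Lambda(\ell)=\sum_{a,b}\log\,(a,b)$. The second
equality is the definition of $E(\A)$.
\end{proof}

So $G(n)$ is large when $E(\A)$ is small. There is a simple way to arrange
this.

\begin{lemma}\label{lem:easy}
Suppose that, for some $g>0$, each $a\in\A$ can be written as $gu_a/v_a$ with
positive integers $u_a,v_a$ satisfying $u_av_a\le H$. Then $E(\A)\le\log H$.
\end{lemma}

\begin{proof}
The number $a/(a,b)$ is the numerator of $a/b=u_av_b/(v_au_b)$ in lowest terms,
so it is at most $u_av_b$. Hence $E(\A)\le\Av\log u_a+\Av\log v_a\le\log H$.
\end{proof}

To go in the opposite direction, we attach a number $g$ to an arbitrary set
$\A$. Let $\pi_\ell$ be the proportion of the elements of $\A$ that are
divisible by $\ell$. The {\em center} of $\A$ is the positive integer $g$ whose
prime power divisors are exactly the $\ell$ with $\pi_\ell>1/2$. It satisfies
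\begin{equation}\label{eq:center}
\log g\le2\sum_\ell\pi_\ell\Lambda(\ell)=2\Av\log a .
\end{equation}
For $a\in\A$ we write $a/g=u_a/v_a$ in lowest terms, so that $v_a\mid g$, and
we put $\|a\|=u_av_a$. The exponent of $p$ in $\|a\|$ is the number of powers
of $p$ that divide exactly one of $a$ and $g$. For a given $\ell$, the
proportion of $a\in\A$ for which $\ell$ divides exactly one of $a$ and $g$ is
$$
t_\ell=\min(\pi_\ell,1-\pi_\ell).
$$
Also, $\log(a/(a,b))$ is the sum of $\Lambda(\ell)$ over the $\ell$ that divide
$a$ but not $b$. Therefore
\begin{equation}\label{eq:E}
E(\A)=\sum_\ell\pi_\ell(1-\pi_\ell)\Lambda(\ell)
=\Av\log\|a\|-\sum_\ell t_\ell^2\Lambda(\ell).
\end{equation}

The last sum can be large. The next two lemmas show that $\Av\log\|a\|$ then
increases by at least as much, up to a constant. By a {\em weight} we mean a
completely multiplicative function $F$ with $F(p)=p^{3s_p/2}$, where
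$0\le s_p\le1/2$ and only finitely many $s_p$ are nonzero. The Dirichlet
convolution $F^*=F*\mu$ is nonnegative, and we set
$$
\Pi(F)=\sum_{d\ge1}\frac{F^*(d)}{d^{4/5}} .
$$

\begin{lemma}\label{lem:euler}
For every weight $F$,
$$
\log\Pi(F)\le\frac18\sum_ps_p^2\log p+O(1).
$$
\end{lemma}

\begin{proof}
We have
$$
\Pi(F)=\prod_p\bigg(1+\frac{p^{-4/5}(F(p)-1)}{1-F(p)p^{-4/5}}\bigg).
$$
The denominators are at least $1-2^{-1/20}>1/30$. Hence
$\log\Pi(F)\le\sum_pw_p$, where $w_p=30p^{-4/5}(F(p)-1)$. If $s_p\log p\le1$,
then $F(p)-1\le4s_p\log p$ and
$$
w_p\le120p^{-4/5}s_p\log p\le\frac18s_p^2\log p+O(p^{-8/5}\log p).
$$
These error terms have a bounded sum. If $s_p\log p>1$, then
$s_p^2\log p>1/\log p$, while $w_p\le30p^{-1/20}$. So
$w_p\le\frac18s_p^2\log p$ unless $p$ is below an absolute bound, and such
primes contribute $O(1)$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $\A$ have $k\ge2$ elements, and let $H_0\ge k^{2/3}$ and $B\ge1$. Suppose
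that for every weight $F$ and every $H\ge\sqrt k$,
\begin{equation}\label{eq:hyp}
\sum_{a\in\A,\ \|a\|\le H}F(\|a\|)\le
B\,\Pi(F)^2\,k\,\max\bigg\{\frac H{H_0},\Big(\frac H{H_0}\Big)^{9/8}\bigg\}.
\end{equation}
Then $E(\A)\ge\log H_0-O(1)$, with a constant depending only on $B$.
\end{lemma}

\begin{proof}
All constants in this proof may depend on $B$. First we take $F=1$, for which
$\Pi(F)=1$. Then (\ref{eq:hyp}) gives
\begin{equation}\label{eq:minus}
\Av\log^+\frac{H_0}{\|a\|}
=\int_1^{H_0}\frac{\#\{a:\|a\|\le H\}}k\,\frac{dH}H
\ll\frac{\sqrt k}{H_0}\log k+1\ll1 .
\end{equation}

Next we take the weight with $s_p=\max_jt_{p^j}$, and we put
$$
T=\sum_p\sum_{j\ge1}s_p\,t_{p^j}\log p .
$$
The average exponent of $p$ in $\|a\|$ is $\sum_jt_{p^j}$, so
$\Av\log F(\|a\|)=3T/2$. Moreover,
\begin{equation}\label{eq:T}
T\ge\sum_\ell t_\ell^2\Lambda(\ell)\ge\sum_ps_p^2\log p .
\end{equation}
Applying (\ref{eq:hyp}) with $H=2^iH_0$ for $i=0,1,\dots$, we find that
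$$
\Av\Big(F(\|a\|)\min\big\{1,(H_0/\|a\|)^{5/4}\big\}\Big)
\ll\Pi(F)^2\sum_{i\ge0}2^{9i/8-5i/4}\ll e^{T/4},
$$
where the last step uses Lemma \ref{lem:euler} and (\ref{eq:T}). By the
concavity of the logarithm,
$$
\frac32\,T-\frac54\Av\log^+\frac{\|a\|}{H_0}\le\frac T4+O(1).
$$
Thus $\Av\log^+(\|a\|/H_0)\ge T-O(1)$. Together with (\ref{eq:minus}) this
gives
$$
\Av\log\|a\|\ge\log H_0+T-O(1).
$$
The lemma now follows from (\ref{eq:E}) and (\ref{eq:T}).
\end{proof}

We verify (\ref{eq:hyp}) for shifted primes by the Brun--Titchmarsh inequality
\cite{MV}, in the form
\begin{equation}\label{eq:BT}
\#\{1\le j\le Y:\ jm+1\mbox{ is prime}\}\ll\frac m{\ph(m)}\cdot\frac Y{\log2Y}
\qquad(m\ge1,\ Y\ge1).
\end{equation}

\begin{lemma}\label{lem:shifted}
Let $k$ be large, and let $\A$ be a set of $k$ numbers of the form $q-1$ with
$\Av\log a\le6\log k$. Then
$$
E(\A)\ge\log k+\log_2k-2\log_3k-O(1).
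$$
\end{lemma}

\begin{proof}
Put $H_0=k\log k/(\log_2k)^2$. By (\ref{eq:center}), the center satisfies
$g\le k^{12}$. Hence
$$
\tau(g)\ll k^{1/8}\qquad\mbox{and}\qquad
\sum_{w\mid g}\frac1w\le\frac g{\ph(g)}\ll\log_2k .
$$
Let $F$ be a weight and $H\ge\sqrt k$. Since $F(\|a\|)=F(u_a)F(v_a)$, the left
side of (\ref{eq:hyp}) equals
\begin{equation}\label{eq:expand}
\sum_{d,e\ge1}F^*(d)F^*(e)N(d,e),
\end{equation}
where $N(d,e)$ counts the $a\in\A$ with $d\mid u_a$, $e\mid v_a$ and
$u_av_a\le H$. For such an $a$ we write $v_a=ew$, so that $ew\mid g$. Then
$a=jm$ with
$$
m=\frac{gd}{ew},\qquad1\le j\le Y=\frac H{dew}.
$$

Suppose first that $w\le\sqrt H$. We may assume that $Y\ge1$, and then
$$
\log k\ll\log(2H/w)\le\log2Y+\log2de\ll(\log2Y)(\log2de).
$$
As $m\mid gd$, we have $m/\ph(m)\le(g/\ph(g))(d/\ph(d))$. By (\ref{eq:BT}),
these $w$ contribute to $N(d,e)$ an amount
$$
\ll\frac{\log2de}{\ph(d)\,e}\cdot\frac g{\ph(g)}\cdot\frac H{\log k}
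\sum_{w\mid g}\frac1w
\ll\frac1{(de)^{4/5}}\cdot\frac{H(\log_2k)^2}{\log k}.
$$
For $w>\sqrt H$ we bound the number of $j$ by $Y$. These $w$ contribute at most
$\tau(g)\sqrt H/(de)\ll H^{3/4}/(de)$, which is covered by the same bound. So
$N(d,e)\ll(de)^{-4/5}kH/H_0$, and (\ref{eq:expand}) is $\ll\Pi(F)^2kH/H_0$.
Lemma \ref{lem:transfer} completes the proof.
\end{proof}

\section{The upper bounds}

\begin{theorem}\label{upG}
There is a constant $c$ such that, for all large $x$ and all $n\le x$,
$$
\log G(n)\le\frac{(\log x)^2}{16\,(\log_2x-2\log_4x-c)} .
$$
\end{theorem}

\begin{proof}
Let $1<n\le x$, $k=\omega(n)$ and $\A=\{q-1:\ q\mid n\}$. Since
$\sum_{a\in\A}\log a\le X$, Lemma \ref{lem:G} gives
\begin{equation}\label{eq:start}
4\log G(n)\le kX-k^2E(\A)+O(X).
\end{equation}

{\em The case $k\le X/(5\log X)$.} As $E(\A)\ge0$, we get
$\log G(n)\le X^2/(20\log X)+O(X)$, which is smaller than the stated bound.

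{\em The case $k>X/(5\log X)$.} We always have $\omega(n)\ll X/\log X$, so now
$\log k=\log X-\log_2X+O(1)$. Also,
$\Av\log a\le X/k\le5\log X\le6\log k$. By Lemma \ref{lem:shifted},
$$
E(\A)\ge L:=\log X-2\log_3X-c_0
$$
with an absolute constant $c_0$. Completing the square in (\ref{eq:start}), we
obtain
\begin{equation}\label{eq:square}
4\log G(n)\le\frac{X^2}{4L}-L\Big(k-\frac X{2L}\Big)^2+O(X).
\end{equation}
The theorem follows with $c=c_0+1$.
\end{proof}

For $I(n)$ we combine two estimates for a Sylow subgroup, both of which are
used in \cite{MT}. One serves for small primes and the other for large ones, as
in the classical proof of Wigert's theorem \cite{Wi} on the divisor function.

\begin{theorem}\label{upI}
For $n\le x$ we have
$$
\log I(n)\le\bigg(\log2+O\Big(\frac{\log_3x}{\log_2x}\Big)\bigg)
\frac{\log x}{\log_2x}.
$$
\end{theorem}

\begin{proof}
Let $\nu_p$ be the exponent of $p$ in $\ph(n)$, so that
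$\sum_p\nu_p\log p\le X$. The type of the Sylow $p$-subgroup is a partition of
$\nu_p$, and the types of its subgroups are the partitions whose diagrams lie
inside its diagram. If $I_p$ is their number, then $I(n)=\prod_pI_p$. Counting
all subsets of the diagram gives $I_p\le2^{\nu_p}$. Counting all partitions of
the integers up to $\nu_p$ gives $\log I_p\ll\sqrt{\nu_p}$.

Put $y=X/(\log X)^4$. By the Cauchy--Schwarz inequality,
$$
\sum_{p\le y}\log I_p\ll\Big(y\sum_p\nu_p\Big)^{1/2}\ll\frac X{(\log X)^2}.
$$
For the other primes,
$$
\sum_{p>y}\log I_p\le\log2\sum_{p>y}\nu_p
\le\frac{X\log2}{\log X-4\log_2X}.
$$
Adding the two bounds proves the theorem.
\end{proof}

\section{The lower bounds}

\begin{theorem}\label{loG}
There is a constant $c$ such that, for every large $x$, some squarefree
$n\le x$ satisfies
$$
\log G(n)\ge\frac{(\log x)^2}{16\,(\log_2x-2\log_4x+c)} .
$$
\end{theorem}

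We need a modulus $g$ with many small prime factors for which the primes are
well distributed already slightly beyond $g^2$. As in \cite{GLP} and \cite{MT},
where the modulus is a prime, we find it by averaging. We use two standard
results on the sums $\psi(z,\chi)=\sum_{n\le z}\Lambda(n)\chi(n)$. The first is
the prime number theorem for characters combined with the Landau--Page theorem
\cite[Chapters 14 and 20]{Da}. The second is Vaughan's mean value theorem
\cite[Chapter 28]{Da}. An asterisk restricts a sum to primitive characters.

\begin{theorem}\label{quoted}
{\rm(a)} There is a constant $c_1>0$ such that, for every large $X$, all
primitive characters with conductor in $[2,\exp(\sqrt{\log X})]$, with at most
one exception, satisfy
$$
\psi(z,\chi)\ll z\exp(-c_1\sqrt{\log X})\qquad(X\le z\le X^3).
$$
{\rm(b)} For $Q,Z\ge2$,
$$
\sum_{d\le Q}\ \sideset{}{^*}\sum_{\chi\bmod d}\max_{z\le Z}|\psi(z,\chi)|
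\ll(Z+Z^{5/6}Q+Z^{1/2}Q^2)(\log QZ)^4 .
$$
\end{theorem}

\begin{proposition}\label{modulus}
Let $X$ be large, $y=(\log X)^{1/3}$ and $M=X\exp(-\sqrt{\log X})$. There is a
number $g=Pm$, where $P$ is the product of all odd primes up to $y$ with at most
one omitted and $m$ is a prime in $(M,2M]$, with the following property. For
every $z\in[XM/P^2,XMP]$, each reduced residue class modulo $g$ contains
$$
\gg\frac z{\ph(g)\log X}
$$
primes from the interval $(z/2,z]$.
\end{proposition}

\begin{proof}
We start with the product of the odd primes up to $y$. If it is divisible by the
conductor of the exceptional character in Theorem \ref{quoted}(a), we remove
one prime factor of that conductor. This defines $P$, and
$e^{y/2}\le P\le e^{2y}$. Put $Z_1=XM/P^2$ and $Z_2=XMP$.

We apply Theorem \ref{quoted}(b) with $Z=Z_2=X^{2+o(1)}$ and
$Q=2MP=X^{1+o(1)}$, for which the third term in the bracket dominates. There
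are $\gg M/\log X$ primes $m$ in $(M,2M]$, and the numbers $mw$ with $w\mid P$
are distinct. So one of these primes satisfies
$$
\sum_{w\mid P}\ \sideset{}{^*}\sum_{\chi\bmod mw}\max_{z\le Z_2}|\psi(z,\chi)|
\ll Z_2^{1/2}MP^2(\log X)^5 .
$$
The right side equals $Z_1(M/X)^{1/2}P^{9/2}(\log X)^5=o(Z_1)$.

Let $g=Pm$ and $Z_1/2\le z\le Z_2$. There are fewer than $P$ nonprincipal
primitive characters with conductor dividing $P$. By Theorem \ref{quoted}(a),
the sum of $|\psi(z,\chi)|$ over them is $o(z)$. The orthogonality of
characters and the prime number theorem now give, uniformly for $(r,g)=1$,
$$
\sum_{q\le z,\ q\equiv r\bmod g}\log q=(1+o(1))\frac z{\ph(g)}+O(\sqrt z).
$$
The last term accounts for the higher prime powers and for the passage to
primitive characters. It is negligible, since
$\sqrt z/g\gg(X/M)^{1/2}P^{-2}\to\infty$. Subtracting the formulas for $z$ and
$z/2$, we obtain the proposition.
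\end{proof}

\begin{proof}[Proof of Theorem \ref{loG}]
We keep the notation of Proposition \ref{modulus} and put
$$
H=\frac{CX}{(\log_2X)^2},\qquad Z=MPH,
$$
where $C$ is an absolute constant to be chosen. For $v\mid P$, let ${\cal Q}_v$
be the set of primes $q$ with
$$
\frac Z{2v^2}<q\le\frac Z{v^2}\qquad\mbox{and}\qquad(q-1,g)=\frac gv .
$$
These sets are disjoint. The second condition says that $q\equiv1\pmod{g/v}$
and that $q\not\equiv1\pmod p$ for each $p\mid v$. It therefore allows
$\prod_{p\mid v}(p-2)$ reduced classes modulo $g$. For large $X$ we have
$X/P\le H\le X$, so Proposition \ref{modulus} applies with $z=Z/v^2$. Hence the
union ${\cal Q}$ of the sets ${\cal Q}_v$ satisfies
$$
|{\cal Q}|\gg\frac Z{\ph(g)\log X}\sum_{v\mid P}\prod_{p\mid v}\frac{p-2}{p^2}
\gg\frac H{\log X}\cdot\frac P{\ph(P)}\cdot
\prod_{p\mid P}\Big(1+\frac{p-2}{p^2}\Big).
$$
By Mertens' theorem, each of the last two factors is $\gg\log y\gg\log_2X$.
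Thus $|{\cal Q}|\gg CX/\log X$, with an implied constant independent of $C$. We
fix $C$ so that $|{\cal Q}|\ge X/\log X$.

Every $q\in{\cal Q}$ satisfies
\begin{equation}\label{eq:size}
\log q=2\log X+O(\sqrt{\log X}),
\end{equation}
so the product of all these primes exceeds $x$. We multiply them together in
any order and stop just before the product passes $x$. Let $n$ be the result,
$k=\omega(n)$ and $\A=\{q-1:\ q\mid n\}$. Then $x/Z<n\le x$, and so
$$
\sum_{a\in\A}\log a=\log\ph(n)=X+O(\log X).
$$
Since $\log H=\log X-2\log_3X+O(1)$, it follows from (\ref{eq:size}) that
$$
k=\frac X{2\log H}+O\Big(\frac X{(\log X)^{3/2}}\Big).
$$

If $q\in{\cal Q}_v$, then $q-1=gu/v$ with an integer $u$, and
$uv=(q-1)v^2/g\le Z/g\le H$. By Lemma \ref{lem:easy}, $E(\A)\le\log H$. Now
Lemma \ref{lem:G} yields
\begin{align*}
4\log G(n)&\ge kX-k^2\log H+O(X)\\
&=\frac{X^2}{4\log H}-\Big(k-\frac X{2\log H}\Big)^2\log H+O(X)\\
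&=\frac{X^2}{4\log H}+O\Big(\frac{X^2}{(\log X)^2}\Big)
=\frac{X^2}{4(\log H+O(1))}.
\end{align*}
This is the required bound.
\end{proof}

We turn to $I(n)$. Let us call a number $\theta\in(1/2,1)$ {\em attainable} if
the primes $q$ with $P^+(q-1)>q^{\theta}$ have positive lower density among all
primes. Fouvry \cite{Fo} proved that $2/3$ is attainable. The following theorem
was conjectured by Ford, Konyagin and Luca \cite{FKL} and is proved in
\cite[Theorem 1.1]{OA}.

\begin{theorem}\label{PD}
Choose a prime $q$ uniformly from $[3,z]$, and list the prime factors of $q-1$
in decreasing order, with multiplicity. As $z\to\infty$, their logarithms
divided by $\log(q-1)$ converge, in every finite joint distribution, to the
Poisson--Dirichlet distribution with parameter one.
\end{theorem}

For $1/2<\theta<1$, the largest part of this distribution exceeds $\theta$ with
probability $\log(1/\theta)>0$. So Theorem \ref{PD} shows that every such
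$\theta$ is attainable. This is our only use of it.

\begin{theorem}\label{loI}
If $\theta$ is attainable, then as $x\to\infty$,
$$
\max_{n\le x}\frac{\log I(n)}{\log2}\ge\max_{n\le x}\omega(\ph(n))
\ge(\theta+o(1))\frac{\log x}{\log_2x}.
$$
By Theorem \ref{PD}, this holds also with $\theta=1$.
\end{theorem}

\begin{proof}
The products of distinct collections of Sylow subgroups are not isomorphic, so
$I(n)\ge2^{\omega(\ph(n))}$, as was noted in \cite{MT}.

In the rest of the proof the constants may depend on $\theta$. Define $z$ by
$z^{\theta}=X(\log X)^2$. There are $\gg z/\log z$ primes $q\in(z/\log z,z]$
with $P^+(q-1)>q^{\theta}$, and for each of them $P^+(q-1)>z^{\theta}/\log z$.
A prime above $z^{\theta}/\log z$ divides at most $z^{1-\theta}\log z$ integers
up to $z$. So $P^+(q-1)$ takes
$$
\gg z^{\theta}/(\log z)^2\gg X
$$
distinct values on these $q$. In particular, we can select
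$k=\lfloor X/\log z\rfloor$ primes $q\le z$ with distinct values of $P^+(q-1)$.
Their product $n$ is at most $x$, and
$\omega(\ph(n))\ge k=(\theta+o(1))X/\log X$. The last assertion follows on
letting $\theta$ tend to $1$.
\end{proof}

\section{Historical remarks and further consequences}

The function $(\log x)^2/\log_2x$ first arose in the counting of congruence
subgroups. Lubotzky \cite{Lu} showed that it is the order of the logarithm of
the number of congruence subgroups of index at most $x$ in an arithmetic group.
Goldfeld, Lubotzky and Pyber \cite{GLP} found the constant for
$SL_2({\mathbb Z})$. They also considered
$$
{\cal M}(x)=\max_{n\le x}\ \prod_{q,q'\mid n}(q-1,q'-1)
$$
and proved that $\log{\cal M}(x)\sim(\log x)^2/(4\log_2x)$. By Lemma
\ref{lem:G}, this is equivalent to the leading term of (\ref{eq:mainG}). The
same lemma turns (\ref{eq:mainG}) into the following refinement of their
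theorem.

\begin{proposition}
We have
$$
\log{\cal M}(x)=\frac{(\log x)^2}{4\,(\log_2x-2\log_4x+O(1))}.
$$
\end{proposition}

The constructions in \cite{GLP} and \cite{MT} take all prime factors of $n$
from the class $1$ modulo a single prime. The term $2\log_4x$ comes from two
changes, each of which contributes $\log_4x$. A modulus with many small prime
factors makes primes more frequent in the progression. And a prime factor of
the modulus that is missing from $q-1$ costs in (\ref{eq:E}) the same as an
additional prime factor, so denominators $v$ may be admitted.

\medskip

By the Kronecker--Weber theorem, $G(n)$ is the number of abelian number fields
with conductor dividing $n$. The number $N(x)$ of abelian number fields of any
degree with conductor at most $x$ therefore lies between $\max_{n\le x}G(n)$
and $x\max_{n\le x}G(n)$. This gives the next result.

\begin{proposition}
We have
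$$
N(x)=\exp\bigg(\frac{(\log x)^2}{16\,(\log_2x-2\log_4x+O(1))}\bigg).
$$
\end{proposition}

The integers at which $G(n)$ is largest have only about half as many prime
factors as an integer of their size can have.

\begin{proposition}
If $G(n)=\max_{j\le x}G(j)$ with $n\le x$, then
$$
\omega(n)=\frac{\log x}{2\log_2x}
\bigg(1+O\Big(\frac1{\sqrt{\log_2x}}\Big)\bigg).
$$
\end{proposition}

\begin{proof}
By Theorem \ref{loG}, such an $n$ falls in the second case of the proof of
Theorem \ref{upG}, and $4\log G(n)\ge X^2/(4L)-O(X^2/L^2)$. Comparing this with
(\ref{eq:square}), we get $\omega(n)-X/(2L)\ll X/L^{3/2}$.
\end{proof}

Since $\ph(n)\le n$ and $\tau\ge2^{\omega}$, Theorem \ref{loI} and the
classical maximal orders of $\omega$ and $\tau$ show that these two functions
become as large on totients as on all integers. Like Theorem \ref{loI} with
$\theta=1$, this rests on \cite{OA}.

\begin{proposition}
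As $x\to\infty$,
$$
\max_{n\le x}\omega(\ph(n))\sim\frac{\log x}{\log_2x}\qquad\mbox{and}\qquad
\max_{n\le x}\log\tau(\ph(n))\sim\log2\,\frac{\log x}{\log_2x}.
$$
\end{proposition}

Our last remark concerns arbitrary sets of integers. Graham conjectured that
among any $k$ distinct positive integers there are two with $a/(a,b)\ge k$.
Balasubramanian and Soundararajan \cite{BS} proved this for all $k$. Gilboa and
Pinchasi \cite{GP} showed that these quotients are also large on average, in a
different sense from ours. The principle that a set with large greatest common
divisors clusters around one integer appears in the work of Koukoulopoulos and
Maynard \cite{KM} and of Green and Walker \cite{GW}. Lemma \ref{lem:transfer}
shows that the least possible geometric mean of the quotients $a/(a,b)$ has
order $k/\log k$.

\begin{proposition}
For $k\ge3$, the minimum of $E(\A)$ over all sets $\A$ of $k$ positive integers
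is $\log k-\log_2k+O(1)$.
\end{proposition}

\begin{proof}
We may assume that $k$ is large. For an arbitrary $\A$, the numbers in
(\ref{eq:expand}) satisfy
$$
N(d,e)\le\sum_{j\le H/de}\tau(j)\ll\frac{H\log2H}{de}.
$$
Put $H_0=k/\log k$. Then $\log2H\ll(\log k)\max\{1,(H/H_0)^{1/8}\}$, so
(\ref{eq:hyp}) holds with an absolute $B$. Lemma \ref{lem:transfer} gives the
lower bound.

For the upper bound, let $H=\lceil Ck/\log k\rceil$. There are $\gg H\log H$
coprime pairs of positive integers $u,v$ with $uv\le H$, and hence at least $k$
of them if the constant $C$ is large. We let $\A$ consist of $k$ of the
integers $H!\,u/v$ and apply Lemma \ref{lem:easy}.
\end{proof}

\end{document}
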